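\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Kol}{\operatorname{Kol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[A free Pinsker inequality]{A free Pinsker inequality and a conjecture of Fathi and Nelson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a tuple whose non-microstates relative free entropy $H$ is small can be coupled with a free semicircular family so that the two have the same compression to a projection of trace at least $1-20\sqrt{H\log(1+1/H)}$. The bound does not depend on the number of variables or on their norms, and its order is optimal. We prove similar bounds for the free Stein discrepancy and the free Fisher information. Fathi and Nelson conjectured that a small Stein discrepancy forces the existence of free transport. We show that this is false, and our bound shows that it becomes true after a perturbation of small rank.
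\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Pinsker's inequality}

If a random vector $X$ has relative entropy $H$ with respect to the standard Gaussian measure, then it can be coupled with a Gaussian vector $G$ in such a way that
\[
\mathbb{P}(X\neq G)\leq\sqrt{H/2}.
\]
This is Pinsker's inequality. It says that $X$ is exactly Gaussian outside a small event, and so it controls all bounded statistics of $X$ at once.

Several Gaussian inequalities have free counterparts in any number of variables, with a semicircular family $S$ in place of $G$. Among them are the logarithmic Sobolev inequality \cite{BS01}, Talagrand's inequality \cite{BV01,Dab14}, the HSI inequality \cite{LNP15,FN17}, and the bound on the Wasserstein distance by the Stein discrepancy \cite{Ceb21}. Pinsker's inequality has been an exception. Ledoux and Popescu \cite[Section 3]{LP09} showed that it fails for one variable, even when total variation is weakened to the Kolmogorov distance; see also \cite[Remark 1]{Pop13}. They did prove that convergence in entropy implies convergence in the Kolmogorov distance. For several variables there is no distribution function, and one must first decide what to estimate.

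\subsection*{A free total variation distance}

We replace the event $\{X=G\}$ by a projection. For $n$-tuples $X$ and $Y$ of self-adjoint operators, let
\[
d(X,Y)=\inf\{\tau(1-p)\colon px_jp=py_jp\text{ for }j=1,\ldots,n\},
\]
where the infimum runs over all couplings of $X$ and $Y$ in a tracial von Neumann algebra and all projections $p$ in that algebra. With commutative couplings only, this would be the total variation distance. For matrices, the condition says that the two tuples have a large principal minor in common. The distance $d$ controls the Kolmogorov distance between $f(X)$ and $f(Y)$ for every self-adjoint polynomial $f$, uniformly in the coefficients of $f$ (Lemma \ref{basic}). Kolmogorov estimates for individual polynomials were obtained in the free central limit theorem by Banna and Mai \cite{BM23}.

Let $H$, $\Sigma$ and $I$ be the non-microstates free entropy, the free Stein discrepancy and the free Fisher information of $X$ relative to $S$. Our main result, Theorem \ref{main}, states that
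\begin{equation}\label{intro}
d(X,S)\leq 20\sqrt{H\log(1+1/H)},\qquad d(X,S)\leq 10\,\Sigma\log(1+1/\Sigma),\qquad d(X,S)\leq\sqrt I .
\end{equation}
The first inequality has the optimal order for every $n$, so the logarithmic loss found by Ledoux and Popescu is the only obstruction to a free Pinsker inequality. In the second, the logarithm cannot be replaced by anything of smaller order than its square root. We do not know which power is correct.

Theorem \ref{general} treats limits other than $S$. It shows that convergence in the Wasserstein distance, together with convergence of the free entropy to a finite value, implies convergence for $d$.

These results do not assume that $W^*(X)$ is Connes-embeddable, and the proofs use no random matrices. Since $\chi\leq\chi^*$ \cite{BCG03}, the first inequality also holds for the microstates entropy. The two entropies are now known to differ \cite{OAI26,Jek26}.

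\subsection*{Stein kernels and free transport}

Motivated by the transport theorem of Guionnet and Shlyakhtenko \cite{GS14}, Fathi and Nelson \cite[Section 3]{FN17} conjectured the following. If $X$ has a Stein kernel $A=A^\dagger$ and $\Sigma$ is small enough, then there is free transport from $S$ to $X$, and in particular $W^*(X)$ embeds in $L(\mathbb F_n)$.

In Section \ref{conj} we show that the conjecture fails, even for factors, under a fixed norm bound, and with $I$ small as well. The counterexample hides a bad algebra in a small corner. By \eqref{intro}, every counterexample is a perturbation of small rank of a tuple that is exactly semicircular. The same inequality applies to the kernels computed in \cite{FN17}. For instance, a $q$-semicircular $n$-tuple is at distance $O(|q|n\log\frac{1}{|q|n})$ from $S$ as $|q|n\to0$.

\subsection*{The method}

There are two main steps. In Section \ref{shift} we prove that
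\[
d(Z+\sqrt t\,S,\,Z'+\sqrt t\,S)\leq\frac{W_2(Z,Z')}{2\sqrt t}.
\]
Free Brownian motion has no Cameron--Martin density to work with. Instead we realize the shift $Z-Z'$ as the mean of a Wishart-type element of small rank, and absorb the fluctuations of that element into the semicircular noise. This moves $X$ along the Ornstein--Uhlenbeck flow at a certain cost for each dyadic time scale.

These costs need not be summable near time zero. In Section \ref{comp} we show that compression by a free projection destroys at least as much Fisher information as a definite amount of semicircular noise. Iterating this comparison, a single compression removes all the fine scales.

\section{Definitions and Notation}

\subsection{Tuples and couplings}

Von Neumann algebras carry a faithful normal trace $\tau$. A \emph{tuple} is an $n$-tuple $X=(x_1,\ldots,x_n)$ of bounded self-adjoint elements. We set $\|X\|=\max_j\|x_j\|$ and $\|X\|_2^2=\sum_j\|x_j\|_2^2$, and we write $E(\,\cdot\mid X)$ for the conditional expectation onto $W^*(X)$. The letter $S$ denotes a standard semicircular tuple, free from the other variables present unless stated otherwise.

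A \emph{coupling} of $X$ and $Y$ is a pair of tuples with these laws in a common algebra. The Wasserstein distance $W_2(X,Y)$ of \cite{BV01} is the infimum of $\|X-Y\|_2$ over couplings.

\begin{defi}
The \emph{corner distance} $d(X,Y)$ is the infimum of $\tau(1-p)$ over all couplings and all projections $p$ such that $px_jp=py_jp$ for every $j$.
\end{defi}

It depends only on the two laws, is at most $1$, and is unchanged when both tuples are multiplied by the same positive scalar. We write $\Kol(x,y)$ for the uniform distance between the distribution functions of $x$ and $y$.

\begin{lem}\label{basic}\leavevmode
\begin{itemize}
\item[(i)] $d$ satisfies the triangle inequality.
\item[(ii)] Let $X^k,Y^k$ be tuples in algebras $M_k$, uniformly bounded in norm and converging in moments to $X,Y$. If $p_k\in M_k$ are projections with $\|p_k(X^k-Y^k)p_k\|_2\to0$, then $d(X,Y)\leq\liminf\tau(1-p_k)$. In particular, $d$ is lower semicontinuous under such limits and the infimum defining it is attained.
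\item[(iii)] If $L=a_0\otimes1+\sum_ja_j\otimes t_j$ is a self-adjoint matrix pencil, then $\Kol(L(X),L(Y))\leq d(X,Y)$. If a self-adjoint polynomial $f$ is given by a formula with $\ell$ occurrences of variables, then $\Kol(f(X),f(Y))\leq2\ell\,d(X,Y)$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), glue couplings of $(X,Y)$ and $(Y,Z)$ by the free product amalgamated over $W^*(Y)$, and take the infimum of the two projections. For (ii), pass to a subsequence and take a tracial ultraproduct.

For (iii), suppose that $pxp=pyp$ and let $e=1_{(-\infty,a]}(x)\wedge p\wedge1_{(a,\infty)}(y)$. Then $e(y-a)e=e(x-a)e\leq0$, which forces $e=0$. Comparing traces, and then exchanging $x$ and $y$, gives $\Kol(x,y)\leq\tau(1-p)$. For pencils, apply this with $1\otimes p$. For polynomials, each $x_j-y_j$ has rank (trace of the support) at most $2\tau(1-p)$. Hence $f(X)-f(Y)$ has rank at most $2\ell\tau(1-p)$, and we use the projection onto its kernel.
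\end{proof}

\subsection{Fisher information, entropy and Stein discrepancy}

Let $\Pol=\C\langle t_1,\ldots,t_n\rangle$ and let $\partial_j$ be the free difference quotients. The conjugate variables $\Xi=(\xi_1,\ldots,\xi_n)$ of $X$ are the elements of $L^2(W^*(X))$ such that $\tau(\xi_jf(X))=\tau\otimes\tau(\partial_jf(X))$ for all $f\in\Pol$ \cite{Voi98}. They are self-adjoint and centered. With $V_1=\frac12\sum_jt_j^2$, we abbreviate the quantities of \cite{FN17} as
\[
I(X)=\Phi^*(X\mid V_1)=\|\Xi-X\|_2^2,\qquad H(X)=\chi^*(X\mid V_1)-\chi^*(S\mid V_1),\qquad\Sigma(X)=\Sigma^*(X\mid V_1).
\]
Here $I(X)=\infty$ if $\Xi$ does not exist. Writing $\Phi^*(X)=\|\Xi\|_2^2$, we have explicitly
\begin{equation}\label{Hdef}
H(X)=\frac12(\|X\|_2^2-n)+\frac12\int_0^\infty\Big(\Phi^*(X+\sqrt t\,S)-\frac n{1+t}\Big)dt.
\end{equation}
A \emph{Stein kernel} for $X$ is a matrix $A$ with entries in $L^2(\tau\otimes\tau^{op})$ such that
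\[
\langle x_j,f(X)\rangle=\sum_k\langle A_{jk},\partial_kf(X)\rangle\qquad\text{for all $j$ and all $f\in\Pol$},
\]
and $\Sigma(X)^2$ is the infimum of $\sum_{j,k}\|A_{jk}-\delta_{jk}1\otimes1\|_2^2$ over Stein kernels.

\subsection{Generating series}

Let $\beta_1,\ldots,\beta_n$ be non-commuting indeterminates which commute with all operators. For a series $F=\sum_w\beta_wF_w$ indexed by words, and $f=\sum_wf_wt_w\in\Pol$, put $[f]F=\sum_wf_wF_w$. In a tensor product of series, the words are multiplied in the order written and the coefficients are tensored. Given a tuple $Z$, set
\[
\mathbf z=\sum_j\beta_jz_j,\qquad r=(1-\mathbf z)^{-1},\qquad G=\tau(r),
\]
so that $[f]r=f(Z)$. The iterated difference quotients of $f$ at $Z$ are the arrays
\begin{equation}\label{iter}
\partial^kf=\big([f](r\beta_{j_1}\otimes r\beta_{j_2}\otimes\cdots\otimes r\beta_{j_k}\otimes r)\big)_{j_1,\ldots,j_k},
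\end{equation}
and $\|\partial^kf\|_2^2$ is the sum of the squared $L^2$-norms of the entries. Thus $\partial^0f=f(Z)$ and $\partial^1f=(\partial_jf(Z))_j$.

We will use the following observation twice. If $\omega$ is a scalar series with non-zero constant term and $Y$ is a tuple, then the coefficient of $\beta_w$ in $(\omega-\sum_j\beta_jy_j)^{-1}$ is a non-zero multiple of $y_w$ plus terms of lower degree. Therefore
\begin{equation}\label{tri}
f\longmapsto[f]\Big(\omega-\sum_j\beta_jy_j\Big)^{-1}\quad\text{maps $\Pol$ onto $\C\langle Y\rangle$.}
\end{equation}
The next lemma is a form of the free chaos expansion \cite{BS98}.

\begin{lem}\label{wick}
For $t>0$ there is a linear surjection $\W_t\colon\Pol\to\C\langle Z+\sqrt t\,S\rangle$ such that
\[
E(\W_tf\mid Z)=f(Z),\qquad\tau(s_j\W_tf)=\sqrt t\,\tau\otimes\tau(\partial_jf(Z)),\qquad\|\W_tf\|_2^2=\sum_{k\geq0}t^k\|\partial^kf\|_2^2.
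\]
\end{lem}
\begin{proof}
Let $N=W^*(Z)$. Identify $L^2(W^*(Z,S))$ with the Fock space $\bigoplus_kL^2(N)^{\otimes(k+1)}\otimes(\C^n)^{\otimes k}$. Then $s_j=\ell_j+\ell_j^*$, where $\ell_i^*x\ell_j=\delta_{ij}\tau(x)$ for $x\in N$ and $\ell_j^*$ vanishes on $L^2(N)$. Put $\ell=\sum_j\beta_j\ell_j$ and
\[
F=\sum_{k\geq0}t^{k/2}(r\ell)^kr\,\hat1,\qquad\W_tf=[f]F.
\]
The $k$-th component of $\W_tf$ is $t^{k/2}\partial^kf$, which gives the three identities. From $F=r\hat1+\sqrt t\,r\ell F$ we get $(1-\mathbf z-\sqrt t\,\ell)F=\hat1$ and $\ell_j^*F=\sqrt t\,G\beta_jF$. Hence
\[
\Big(1+t\sum_j\beta_jG\beta_j-\sum_j\beta_j(z_j+\sqrt t\,s_j)\Big)F=\hat1,
\]
and \eqref{tri} identifies the range of $\W_t$.
\end{proof}

\subsection{The Ornstein--Uhlenbeck flow}

We parametrize the flow by
\[
X_t=\frac{X+\sqrt t\,S}{\sqrt{1+t}},\qquad X_\infty=S.
\]
Then $(X_s)_t$ has the law of $X_{s*t}$, where $s*t=s+t+st$. For $0<t<\infty$ define
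\[
i_X(t)=(1+t)\,I(X_t).
\]
The following facts are essentially those of \cite[Section 2]{FN17}, except that (iv) is proved there only when $I(X)<\infty$.

\begin{lem}\label{flow}
We have $i_X(t)=\|E(t^{-1/2}S-X\mid X_t)\|_2^2<\infty$. Moreover:
\begin{itemize}
\item[(i)] if $I(X)<\infty$, then $i_X(t)=\|E(\Xi-X\mid X_t)\|_2^2\leq I(X)$;
\item[(ii)] $i_X(s*t)=(1+s)\,i_{X_s}(t)$, and $i_X$ is non-increasing;
\item[(iii)] $H(X)=\frac12\int_0^\infty i_X(t)(1+t)^{-2}dt$, and $i_X(t)\leq2H(X)(1+1/t)$;
\item[(iv)] $i_X(t)\leq\Sigma(X)^2/t$.
\end{itemize}
\end{lem}
\begin{proof}
By \cite[Section 3]{Voi98}, the conjugate variables of $X+\sqrt t\,S$ are $E(t^{-1/2}S\mid X_t)$, and they equal $E(\Xi\mid X_t)$ when $\Xi$ exists. Those of $X_t$ are $\sqrt{1+t}$ times larger. This gives the first formula and (i).

The identity in (ii) follows from the definition, and (i) applied to $X_s$ then gives $i_X(s*t)\leq i_X(s)$. Expanding the square in $I(X_t)$ yields
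\[
\frac{i_X(t)}{(1+t)^2}=\Phi^*(X+\sqrt t\,S)-\frac n{1+t}+\frac{\|X\|_2^2-n}{(1+t)^2}.
\]
So the identity in (iii) follows from \eqref{Hdef}, and the bound follows from monotonicity.

Finally, let $A$ be a Stein kernel. By Lemma \ref{wick},
\[
\langle t^{-1/2}s_j-x_j,\W_tf\rangle=\sum_k\langle\delta_{jk}1\otimes1-A_{jk},\partial_kf(X)\rangle,\qquad\|\partial^1f\|_2\leq t^{-1/2}\|\W_tf\|_2.
\]
The Cauchy--Schwarz inequality gives (iv).
\end{proof}

\section{Coupling shifted semicircular systems}\label{shift}

\subsection{Absorbing a shift into a corner}

We write $(b\otimes b')\#y=byb'$. If $c$ is a standard circular element free from $B$, then $K\mapsto K\#c$ and $K\mapsto K\#c^*$ are isometries on $L^2(B\bar\otimes B^{op})$ with orthogonal ranges. The first lemma is the free version of a classical device, usually attributed to Maurey, which writes a martingale with bounded diffusion matrix in terms of two Brownian motions.

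\begin{lem}\label{diff}
Let $B$, a standard circular element $c$, and a standard semicircular tuple $S^0$ be free. Let $y_1,\ldots,y_n$ be self-adjoint elements of $\operatorname{span}(BcB+Bc^*B)$, and suppose that
\[
\Big\|\sum_jK_j\#y_j\Big\|_2^2\leq4\theta\sum_j\|K_j\|_2^2\qquad\text{for all }K_j\in B\otimes B^{op}.
\]
Then $W^*(B,c,S^0)$ contains standard semicircular tuples $S$ and $S'$, each free from $B$, such that $y_j=\sqrt\theta\,(s_j-s_j')$.
\end{lem}
\begin{proof}
We may assume $\theta>0$. Let $\mathcal K_0$ and $\mathcal K_1$ be the closed $B$-bimodules in $L^2$ generated by $S^0$ and by $\{c,c^*\}$. They are orthogonal. By hypothesis, $s_j^0\mapsto y_j/(2\sqrt\theta)$ extends to a bimodule contraction $L\colon\mathcal K_0\to\mathcal K_1$, which commutes with the involution. So $O_\pm=\pm L+(1-L^*L)^{1/2}$ are bimodule isometries from $\mathcal K_0$ to $\mathcal K_0\oplus\mathcal K_1$ commuting with the involution.

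The vectors $\zeta_j=O_+s_j^0$ are therefore self-adjoint and satisfy $\tau(\zeta_jb\zeta_kb')=\delta_{jk}\tau(b)\tau(b')$ for $b,b'\in B$. They lie in the first chaos $\mathcal K_0\oplus\mathcal K_1$, so they form a $B$-valued semicircular system with covariance $b\mapsto\delta_{jk}\tau(b)$. Such a system is a standard semicircular tuple free from $B$ \cite{Shl99}. The same holds for $O_-$. Take $s_j=O_+s_j^0$ and $s_j'=O_-s_j^0$.
\end{proof}

\begin{prop}\label{feller}
For all tuples $Z,Z'$ and all $t>0$,
\[
d(Z+\sqrt t\,S,\,Z'+\sqrt t\,S)\leq\frac{W_2(Z,Z')}{2\sqrt t}.
\]
\end{prop}
\begin{proof}
By scaling, take $t=1$. Fix a coupling in an algebra $N$, and put
\[
U=Z-Z',\qquad|U|=\Big(\sum_ju_j^2\Big)^{1/2},\qquad R=\big\||U|\big\|.
\]
We may assume $R>0$. We claim that $d(Z+S,Z'+S)\leq\delta$ whenever $0<\delta<1$ and
\begin{equation}\label{cond}
\|U\|_2+\sqrt\delta\,R\leq2\delta .
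\end{equation}
This suffices. Indeed, let $\delta_0>\|U\|_2/2$ and divide the segment from $Z'$ to $Z$ into $k$ equal pieces. For large $k$, each piece satisfies \eqref{cond} with $\delta=\delta_0/k$, and the triangle inequality gives the bound $\delta_0$.

\emph{Step 1: an element of small rank.} The polar decomposition of the column $(u_j)_j$ gives $v_j\in N$ with $u_j=v_j|U|=|U|v_j^*$ and $\sum_jv_j^*v_j\leq1$. Set $\pi_j(x)=\frac12(v_jx+xv_j^*)$, so that $\pi_j(|U|)=u_j$. Fix an integer $m\geq2$, let $\eta=R/m$, and for $1\leq i<m$ put
\[
a_i=(m-i)\eta,\qquad\alpha_i=\sqrt\eta\;1_{(a_i,\infty)}(|U|).
\]
The levels $a_i$ decrease with $i$, and this order is what makes the estimate below depend on $\|U\|_2$. We have
\begin{equation}\label{levels}
\sum_{l<i}\alpha_l^2\leq(|U|-a_i)_+,\qquad0\leq|U|-\sum_{l<m}\alpha_l^2\leq\eta.
\end{equation}
Let $B_0$ be generated by $N$ and a free projection $q$ of trace $\delta$. Obtain $B_i$ from $B_{i-1}$ by freely adjoining a standard circular element $c_i$ and a standard semicircular tuple. Define
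\[
V_i=\sum_{l\leq i}\alpha_lc_lq,\qquad V_0=0,\qquad V=V_{m-1}.
\]
Let $1-p$ be the left support of $V$. Then $\tau(1-p)\leq\delta$ and $p\,\pi_j(VV^*)\,p=0$ for every $j$.

Expanding $V_iV_i^*-V_{i-1}V_{i-1}^*$ gives $\delta^{-1}VV^*=\sum_i(\alpha_i^2+y_i+e_i)$, where
\[
y_i=\delta^{-1}\big(\alpha_ic_iV_{i-1}^*+V_{i-1}c_i^*\alpha_i\big),\qquad e_i=\alpha_i\big(\delta^{-1}c_iqc_i^*-1\big)\alpha_i.
\]
The $e_i$ are martingale differences for the filtration $(B_i)$. Since $\|c_iqc_i^*-\delta\|_2^2=\delta$, we have $\|\sum_ie_i\|_2^2\leq m\eta^2/\delta=R\eta/\delta$. Together with \eqref{levels}, this gives
\begin{equation}\label{approx}
\Big\|p\Big(u_j+\sum_i\pi_j(y_i)\Big)p\Big\|_2\leq\eta+\sqrt{R\eta/\delta}.
\end{equation}

\emph{Step 2: absorbing the fluctuations.} Let $K_j\in B_{i-1}\otimes B_{i-1}^{op}$. Then $\sum_jK_j\#\pi_j(y_i)=K\#y_i$, where $K=\frac12\sum_jK_j(v_j\otimes1+1\otimes v_j^*)$. Because $\sum_jv_j^*v_j\leq1$, we have $\|K\|_2^2\leq\sum_j\|K_j\|_2^2$. Also
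\[
\|K\#y_i\|_2^2\leq4\theta_i\|K\|_2^2,\qquad\theta_i=\frac{\eta\|V_{i-1}\|^2}{2\delta^2}.
\]
By Lemma \ref{diff}, $(\pi_j(y_i))_j=\sqrt{\theta_i}\,(S^i-S'^i)$ for standard semicircular tuples $S^i,S'^i$ in $B_i$, each free from $B_{i-1}$.

Represent $c_l$ as $\ell_l+\ell_l'^*$, with creation operators free from $B_0$. With $g=\sum_{l<i}\alpha_l^2$, we have $\|\sum_{l<i}\alpha_l\ell_lq\|^2=\tau(g)$ and $\|\sum_{l<i}\alpha_l\ell_l'^*q\|^2=\delta\|g\|$. So \eqref{levels} gives
\[
\|V_{i-1}\|\leq\sqrt{\tau((|U|-a_i)_+)}+\sqrt{\delta(R-a_i)}.
\]
The right side decreases in $a_i$, and $\int_0^R\tau((|U|-a)_+)\,da=\|U\|_2^2/2$. By Minkowski's inequality and \eqref{cond},
\[
\sum_i\theta_i\leq\frac1{2\delta^2}\int_0^R\Big(\sqrt{\tau((|U|-a)_+)}+\sqrt{\delta(R-a)}\Big)^2da\leq\frac{(\|U\|_2+\sqrt\delta R)^2}{4\delta^2}\leq1.
\]

\emph{Step 3: conclusion.} Put $\theta_0=1-\sum_{i\geq1}\theta_i$, and let $S^0=S'^0$ be one more standard semicircular tuple, free from $B_{m-1}$. Then $S=\sum_{i\geq0}\sqrt{\theta_i}\,S^i$ and $S'=\sum_{i\geq0}\sqrt{\theta_i}\,S'^i$ are standard semicircular tuples, each free from $N$, and
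\[
(z_j+s_j)-(z_j'+s_j')=u_j+\sum_i\pi_j(y_i).
\]
Let $m\to\infty$. The claim follows from \eqref{approx} and Lemma \ref{basic}(ii).
\end{proof}

\subsection{Moving along the flow}

The next estimate is due to Dabrowski \cite{Dab14}. We include a short proof.

\begin{lem}\label{speed}
For $0<s<t<\infty$ we have $W_2(X_s,X_t)\leq(t-s)\dfrac{\sqrt{i_X(s)}}{2(1+s)^{3/2}}$.
\end{lem}
\begin{proof}
Using one fixed $S$, the curve $\rho\mapsto X_\rho$ is smooth on $[s,t]$, with derivative $\frac12(1+\rho)^{-3/2}(\rho^{-1/2}S-X)$. Take a uniform partition $(\rho_l)_{l\leq m}$ of $[s,t]$ with mesh $\varepsilon$. Glue the couplings $(X_{\rho_l},X_{\rho_{l+1}})$ successively by amalgamated free products. This gives tuples $Y^0,\ldots,Y^m$ such that $(Y^l,Y^{l+1})$ has the law of $(X_{\rho_l},X_{\rho_{l+1}})$, and
\[
E(Y^{l+1}-Y^l\mid Y^0,\ldots,Y^l)=E(Y^{l+1}-Y^l\mid Y^l).
\]
By Lemma \ref{flow}, this conditional expectation has norm at most $\frac\varepsilon2(1+s)^{-3/2}\sqrt{i_X(s)}+O(\varepsilon^2)$. What remains of the increments is a sequence of martingale differences of size $O(\varepsilon)$, whose sum has norm $O(\sqrt\varepsilon)$. Sum over $l$ and let $\varepsilon\to0$.
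\end{proof}

\begin{cor}\label{length}
For $0<s\leq\infty$,
\[
d(X,X_{s*s})\leq\frac12\int_0^s\frac{\sqrt{i_X(t)}}{\sqrt t\,(1+t)^{3/2}}\,dt.
\]
\end{cor}
\begin{proof}
Given $t,\varepsilon>0$, define $t'$ by $t'*t=(t+\varepsilon)*(t+\varepsilon)$. Then $t'=t+2\varepsilon+O(\varepsilon^2)$. By Proposition \ref{feller} and Lemma \ref{speed},
\[
d(X_{t*t},X_{t'*t})\leq\frac{W_2(X_t,X_{t'})}{2\sqrt t}\leq\big(\varepsilon+O(\varepsilon^2)\big)\frac{\sqrt{i_X(t)}}{2\sqrt t\,(1+t)^{3/2}}.
\]
Sum over a partition of $[a,b]$, where $0<a<b<s$. The integrand is monotone, so the Riemann sums converge. Then let $a\to0$ and $b\to s$, using Lemma \ref{basic}(ii).
\end{proof}

\section{Regularization by free compression}\label{comp}

Let $p$ be a projection of trace $\lambda\in(0,1]$, free from $X$. We write $T_\lambda X$ for the tuple $\lambda^{-1/2}pXp$, in the corner with trace $\tau_p=\lambda^{-1}\tau$. The map $T_\lambda$ multiplies free cumulants of order $m$ by $\lambda^{m/2-1}$ \cite{NS96}. Hence, in law,
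\[
T_\lambda T_{\lambda'}X=T_{\lambda\lambda'}X,\qquad T_\lambda(X_t)=(T_\lambda X)_t\quad(0\leq t\leq\infty).
\]
We also have
\begin{equation}\label{cut}
d(X,Y)\leq2(1-\lambda)+d(T_\lambda X,T_\lambda Y).
\end{equation}
Indeed, $d(X,pXp)\leq1-\lambda$, and in the ambient algebra $pXp$ has the law of $\sqrt\lambda\,T_\lambda X\oplus0$, with weights $\lambda$ and $1-\lambda$. The same holds for $Y$, and any coupling of $T_\lambda X$ and $T_\lambda Y$ extends to these direct sums.

\subsection{Comparison with semicircular noise}

The next lemma says that, as seen from $Z$, a function of $pZp$ can be imitated by a function of $Z+\sqrt\varepsilon\,S$ of no greater norm. The expansion over alternating words in its proof is a standard tool for computing $R$-transforms; see \cite{Haa97}.

\begin{lem}\label{noise}
Suppose that $I(Z)<\infty$, that $p$ is free from $Z$ with $\tau(p)=\lambda=1-\delta\in(0,1)$, and that
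\[
0<\varepsilon\leq\frac{\delta^2}{2(2+I(Z))}.
\]
For every $P$ in the algebra generated by $p,pz_1p,\ldots,pz_np$, there is $f\in\Pol$ such that
\[
E(P\mid Z)=f(Z),\qquad\|\W_\varepsilon f\|_2\leq\|P\|_2.
\]
Both norms are taken with respect to $\tau$.
\end{lem}
\begin{proof}
Put $a=rG^{-1}-1$ and $b=\lambda^{-1}p-1$. The series $a$ has centered coefficients and no constant term. The element $b$ is centered, with $\|b\|_2^2=\delta/\lambda$. Let $F$ be the sum of all alternating words in $a$ and $b$, including the empty word:
\begin{equation}\label{words}
F=(1+a)+\sum_{m\geq1}(1+a)\,b\,(ab)^{m-1}(1+a).
\end{equation}
Let $F'$ be the sum of the words that do not begin with $a$, and $F''$ the sum of those that do not begin with $b$. Then
\[
F=(1+a)F'=(1+b)F''=\lambda^{-1}pF'',\qquad F'=1+bF''.
\]
So $pF=F$. Since $pb=(\delta/\lambda)p$, we also get $pF'=p+\delta F$. As $1-\mathbf z=G^{-1}(1+a)^{-1}$, it follows that $p(1-\mathbf z)F=G^{-1}(p+\delta F)$, that is,
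\[
(1-\delta G^{-1}-p\mathbf zp)\,FG=p.
\]
The scalar series $1-\delta G^{-1}$ has constant term $\lambda\neq0$. By \eqref{tri}, applied in the corner, $P=[f](FG)$ for some $f\in\Pol$.

By freeness, the terms of \eqref{words} give an orthogonal decomposition $P=\sum_{m\geq0}P_m$. Here $P_0=E(P\mid Z)=[f]r=f(Z)$, and for $m\geq1$
\begin{equation}\label{theta}
\|P_m\|_2^2=(\delta/\lambda)^m\|\Theta_m\|_2^2,\qquad\Theta_m=[f]\big((1+a)\otimes a^{\otimes(m-1)}\otimes(1+a)G\big).
\end{equation}

We now recover the difference quotients of $f$ from the tensors $\Theta_m$. The defining relation of $\xi_j$ reads $\tau(\xi_jr)=G\beta_jG$. Since $\xi_j$ is centered, $\tau(\xi_ja)=G\beta_j$, and therefore
\[
r\beta_j=(1+a)\,\tau(\xi_ja).
\]
Substituting in \eqref{iter}, the entries of $\partial^kf$ for $k\geq1$ are
\[
[f]\big((1+a)\tau(\xi_{j_1}a)\otimes(1+a)\tau(\xi_{j_2}a)\otimes\cdots\otimes(1+a)\tau(\xi_{j_k}a)\otimes(1+a)G\big).
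\]
Leave the first and last factors $1+a$ as they are, and split each of the other $k-1$ into $1$ and $a$. The resulting terms are mutually orthogonal. A term in which $a$ is chosen $l$ times is obtained from $\Theta_{k+l+1}$ by applying the map $x\mapsto(\tau(\xi_jx))_j$ to $k$ of the legs, and inserting $k-1-l$ legs equal to $1$.

The squared norm $\kappa$ of this map on $L^2(W^*(Z))$ is the norm of the real matrix $(\tau(\xi_i\xi_j))_{i,j}$. For a unit vector $c\in\R^n$ we have $\tau((c\cdot\Xi)(c\cdot Z))=1$, so
\[
\|c\cdot\Xi\|_2^2=\|c\cdot(\Xi-Z)\|_2^2+2-\|c\cdot Z\|_2^2\leq2+I(Z).
\]
Thus $\varepsilon\kappa\leq\delta^2/2$. With $\mu=\max_{m\geq1}\|P_m\|_2^2$, formula \eqref{theta} gives
\[
\|\partial^kf\|_2^2\leq\kappa^k\sum_{l=0}^{k-1}\binom{k-1}l\Big(\frac\lambda\delta\Big)^{k+l+1}\mu=\frac{\kappa^k\lambda^{k+1}}{\delta^{2k}}\,\mu.
\]
By Lemma \ref{wick}, $\|\W_\varepsilon f\|_2^2\leq\|P_0\|_2^2+\mu\sum_{k\geq1}2^{-k}\leq\|P\|_2^2$.
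\end{proof}

\begin{cor}\label{gain}
For every tuple $X$, every $\lambda=1-\delta\in(0,1)$ and every $t>0$,
\[
i_{T_\lambda X}(t)\leq\lambda^{-2}\,i_X\Big(t+\frac{\delta^2}{2(2+i_X(t))}\Big)\leq\lambda^{-2}\,i_X(t).
\]
\end{cor}
\begin{proof}
Let $Z=X_t$, let $U=\Xi-Z$ with $\Xi$ the conjugate variables of $Z$, and let $\varepsilon=\delta^2/(2(2+i_X(t)))$. Since $I(Z)\leq i_X(t)$, Lemma \ref{noise} applies.

The conjugate variables of $Y=T_\lambda Z$ are $\lambda^{-1/2}E(p\xi_jp\mid Y)$, by \cite[Section 2]{ST22}. So $I(Y)=\sum_j\|u_j'\|_{2,\tau_p}^2$, where $u_j'=\lambda^{-1/2}E(pu_jp\mid Y)$. For a polynomial $P$ in $Y$, take $f$ as in Lemma \ref{noise}. Then
\[
\tau_p(u_j'P)=\lambda^{-3/2}\tau(u_jP)=\lambda^{-3/2}\tau(u_jf(Z))=\lambda^{-3/2}\tau(u_j\W_\varepsilon f).
\]
Now $\W_\varepsilon f\in W^*(Z_\varepsilon)$ and $\|\W_\varepsilon f\|_2\leq\lambda^{1/2}\|P\|_{2,\tau_p}$. Hence $\|u_j'\|_{2,\tau_p}\leq\lambda^{-1}\|E(u_j\mid Z_\varepsilon)\|_2$, and Lemma \ref{flow}(i) gives $I(Y)\leq\lambda^{-2}i_Z(\varepsilon)$. Multiply by $1+t$ and use Lemma \ref{flow}(ii), noting that $t*\varepsilon\geq t+\varepsilon$.
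\end{proof}

\subsection{Removing the fine scales}

\begin{prop}\label{reg}
Let $K\geq2$ and $0<h\leq1/400$. Suppose that $i_X(t)\leq\max(K,h/t)$ for all $t>0$. Then there is $\Lambda\geq1-10\sqrt h$ such that
\[
i_{T_\Lambda X}(t)\leq4\min(K,i_X(t))\qquad\text{for all }t>0.
\]
\end{prop}
\begin{proof}
For $m\geq0$ put
\[
h_m=4^{-m}h,\qquad\delta_m=5\sqrt{h_m}\leq\tfrac14,\qquad\Lambda_m=\prod_{l<m}(1-\delta_l),\qquad K_m=K\Lambda_m^{-2}.
\]
Let $i_m$ be the function $i$ of the tuple $T_{\Lambda_m}X$. We show by induction that
\begin{equation}\label{ind}
i_m(t)\leq\max(K_m,h_m/t)\qquad\text{for all }t>0.
\end{equation}
The case $m=0$ is the hypothesis. Assume \eqref{ind} for $m$, and apply Corollary \ref{gain} with $\delta=\delta_m$.

If $h_m/t\leq K_m$, then $i_{m+1}(t)\leq(1-\delta_m)^{-2}K_m=K_{m+1}$. Otherwise $2+i_m(t)\leq2h_m/t$, so the time gained in Corollary \ref{gain} is at least $\delta_m^2t/(4h_m)=25t/4$. Then
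\[
i_{m+1}(t)\leq(1-\delta_m)^{-2}\,i_m(29t/4)\leq\max\Big(K_{m+1},\frac{16}9\cdot\frac4{29}\cdot\frac{h_m}t\Big)\leq\max\Big(K_{m+1},\frac{h_{m+1}}t\Big).
\]
This proves \eqref{ind}.

Let $\Lambda=\lim_m\Lambda_m\geq1-10\sqrt h\geq\frac12$. Corollary \ref{gain} gives $i_{T_\Lambda X}\leq(\Lambda_m/\Lambda)^2\,i_m$ for every $m$. Taking $m=0$ gives $i_{T_\Lambda X}\leq4i_X$. Letting $m\to\infty$ in \eqref{ind} gives $i_{T_\Lambda X}\leq K\Lambda^{-2}\leq4K$.
\end{proof}

\section{A Free Pinsker Inequality}

\begin{lem}\label{master}
Let $K\geq2$ and $h>0$, and suppose that $i_X(t)\leq\max(K,h/t)$ for all $t>0$. Then for $0<s\leq\infty$,
\[
d(X,X_{s*s})\leq20\sqrt h+\int_0^s\frac{\sqrt{\min(K,i_X(t))}}{\sqrt t\,(1+t)^{3/2}}\,dt.
\]
\end{lem}
\begin{proof}
If $h>1/400$, the right side exceeds $1$. Otherwise take $\Lambda$ from Proposition \ref{reg}, apply \eqref{cut} to $X$ and $X_{s*s}$, and apply Corollary \ref{length} to $T_\Lambda X$.
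\end{proof}

\begin{thm}\label{main}
Let $X$ be any $n$-tuple of bounded self-adjoint elements of a tracial von Neumann algebra, and write $H=H(X)$, $\Sigma=\Sigma(X)$ and $I=I(X)$. There are a coupling of $X$ with a standard semicircular tuple $S$, and a projection $p$, such that
\[
px_jp=ps_jp\qquad(j=1,\ldots,n)
\]
and
\[
\tau(1-p)\leq\min\Big\{20\sqrt{H\log(1+1/H)},\ \ 10\,\Sigma\log(1+1/\Sigma),\ \ \sqrt I\Big\}.
\]
At $0$ and $\infty$ the expressions on the right are understood as limits.
\end{thm}
\begin{proof}
By Lemma \ref{basic}(ii) it is enough to bound $d(X,S)$. Since $\int_0^\infty t^{-1/2}(1+t)^{-3/2}dt=2$, Corollary \ref{length} and Lemma \ref{flow}(i) give $d(X,S)\leq\sqrt I$. If $H=0$ or $\Sigma=0$, then $i_X=0$ and so $d(X,S)=0$.

The entropy bound exceeds $1$ when $H\geq1/1600$, so let $0<H<1/1600$. By Lemma \ref{flow}(iii), $i_X(t)\leq\max(2,4H/t)$. Apply Lemma \ref{master} with $K=2$, $h=4H$ and $s=\infty$. Split the integral at $t=H$, and use the Cauchy--Schwarz inequality on the second part:
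\begin{align*}
d(X,S)&\leq40\sqrt H+2\sqrt{2H}+\Big(\int_0^\infty\frac{i_X(t)}{(1+t)^2}\,dt\Big)^{1/2}\Big(\int_H^\infty\frac{dt}{t(1+t)}\Big)^{1/2}\\
&\leq43\sqrt H+\sqrt{2H\log(1+1/H)}.
\end{align*}
As $\log(1+1/H)>7$, this is at most $20\sqrt{H\log(1+1/H)}$.

The Stein bound exceeds $1$ when $\Sigma\geq1/20$, so let $0<\Sigma<1/20$. By Lemma \ref{flow}(iv), we may apply Lemma \ref{master} with $K=2$ and $h=\Sigma^2$. Splitting the integral at $t=\Sigma^2$ gives
\[
d(X,S)\leq20\Sigma+2\sqrt2\,\Sigma+\Sigma\int_{\Sigma^2}^\infty\frac{dt}{t(1+t)}\leq23\Sigma+2\Sigma\log(1+1/\Sigma).
\]
As $\log(1+1/\Sigma)>3$, this is at most $10\,\Sigma\log(1+1/\Sigma)$.
\end{proof}

The same estimates give convergence to any limit of finite free entropy.

\begin{thm}\label{general}
Let $X^k$ be tuples with $\sup_k\|X^k\|<\infty$. If $W_2(X^k,Y)\to0$ and $\chi^*(X^k)\to\chi^*(Y)>-\infty$, then $d(X^k,Y)\to0$.
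\end{thm}
\begin{proof}
The moments converge, so $H(X^k)\to H(Y)<\infty$. The functional $I$ is lower semicontinuous for convergence in moments, since $I(Z)$ is the supremum over $f_1,\ldots,f_n\in\Pol$ of
\[
\sum_j\Big(2\operatorname{Re}\big[\tau\otimes\tau(\partial_jf_j(Z))-\tau(z_jf_j(Z))\big]-\|f_j(Z)\|_2^2\Big).
\]
Thus $\liminf_ki_{X^k}(t)\geq i_Y(t)$ for each $t$.

Given $\varepsilon>0$, choose $t_0\leq1$ such that $\int_0^{t_0}i_Y(t)(1+t)^{-2}dt<\varepsilon$. By Lemma \ref{flow}(iii) and Fatou's lemma on $[t_0,\infty)$, the same bound holds for $X^k$ when $k$ is large. By monotonicity, both $i_Y(t)$ and $i_{X^k}(t)$ are then at most $\max(K,4\varepsilon/t)$, with $K=\max(2,4\varepsilon/t_0)$. For $0<s<\infty$, Lemma \ref{master} and Proposition \ref{feller} give
\[
d(X^k,Y)\leq2\big(40\sqrt\varepsilon+2\sqrt{Ks}\big)+\frac{W_2(X^k,Y)}{2\sqrt{s*s}}.
\]
Let $k\to\infty$, then $s\to0$, then $\varepsilon\to0$.
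\end{proof}

\section{The conjecture on free transport}\label{conj}

Theorem \ref{main} produces a semicircular tuple after a modification of small rank. We now show that without such a modification even Connes embeddability can fail. Recall that $(b\otimes b')^\dagger=b'^*\otimes b^*$, and that $\dagger$ acts entrywise on matrices.

\begin{thm}\label{counter}
For every $n\geq2$ there is $R<\infty$ with the following property. For every $\varepsilon>0$ there is an $n$-tuple $Z$ with $\|Z\|\leq R$, $I(Z)<\varepsilon$ and $\Sigma(Z)<\varepsilon$, which has a Stein kernel $A=A^\dagger$, and such that $W^*(Z)$ is a factor that is not Connes-embeddable. In particular, $W^*(Z)$ does not embed in $L(\mathbb F_n)$.
\end{thm}
\begin{proof}
By \cite{JNVWY} there is a finitely generated tracial von Neumann algebra that is not Connes-embeddable. A sufficiently large matrix algebra $N$ over it is generated by two self-adjoint elements, and hence by an $n$-tuple $Q$ with $q_1\geq1$.

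For $L\geq1$ and $0<\theta<1$, consider $X=LQ\oplus S'$ in $N\oplus W^*(S')$, where $S'$ is standard semicircular and the weights are $\theta$ and $1-\theta$. Let $e$ be the unit of $N$. Let $Z$ be the tuple obtained by centering $(X+S)/\sqrt2$. Its norm is bounded independently of $\theta$.

We first choose $L$. We have $\|(x_j+s_j)/L-eq_j\|\leq4/L$. For large $L$, the spectral projection $e'$ of $(x_1+s_1)/L$ for the interval $(\frac12,\infty)$ is within $O(1/L)$ of $e$ in norm. So it is conjugate to $e$ by a unitary within $O(1/L)$ of $1$. Therefore the moments of $e'(X+S)e'/L$, for the normalized trace of $e'W^*(Z)e'$, converge to those of $Q$ as $L\to\infty$, uniformly in $\theta$. Under a norm bound, the set of Connes-embeddable laws is closed. So we can fix $L$ such that $e'W^*(Z)e'$, and hence $W^*(Z)$, is not Connes-embeddable for any $\theta$.

Now let $\theta\to0$. For $f\in\Pol$, the conjugate relation for $S'$ gives
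\[
\tau(x_jf(X))=L\,\tau(eq_jf(X))+\tau\otimes\tau\Big(\frac{e^\perp\otimes e^\perp}{1-\theta}\,\partial_jf(X)\Big).
\]
Also $\|(1-\theta)^{-1}e^\perp\otimes e^\perp-1\otimes1\|_2^2=2\theta$. By Lemma \ref{wick},
\[
|\tau((s_j-x_j)\W_1f)|\leq\sqrt\theta\,\big(L\|q_j\|\,\|f(X)\|_2+\sqrt2\,\|\partial^1f\|_2\big)=O(\sqrt\theta)\,\|\W_1f\|_2.
\]
Thus $i_X(1)=O(\theta)$. Centering does not increase $I$, so $I(Z)=O(\theta)$. Since $\Phi^*(Z)<\infty$ and $n\geq2$, the algebra $W^*(Z)$ is a factor \cite{Dab10}.

Finally, Voiculescu's free Poincar\'e inequality (see \cite[Section 3]{CFM20}) states that
\[
\|f(Z)-\tau(f(Z))\|_2\leq2\sqrt n\,\|Z\|\,\|\partial^1f\|_2.
\]
Since $z_j-\xi_j$ is centered, it follows that $|\langle z_j-\xi_j,f(Z)\rangle|\leq2\sqrt n\,\|Z\|\,\|z_j-\xi_j\|_2\|\partial^1f\|_2$. The Riesz representation theorem provides a Stein kernel $A$ within $2\sqrt n\,\|Z\|\sqrt{I(Z)}=O(\sqrt\theta)$ of the identity. Because $\partial_k(f^*)=(\partial_kf)^\dagger$, the matrix $\frac12(A+A^\dagger)$ is again a Stein kernel, and it is no further from the identity.
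\end{proof}

\section{One-dimensional case}

For one variable, $d$ dominates the Kolmogorov distance by Lemma \ref{basic}. So Theorem \ref{main} is a corrected form of the inequality that was shown to fail in \cite{LP09}. We use a minor variation of the example given there to show that the correction is needed in full.

\begin{prop}\label{sharp}
There are $c>0$ and a sequence of variables $x$, along which $H=H(x)$ and $\Sigma=\Sigma(x)$ are positive and tend to $0$, such that
\[
d(x,s)\geq c\sqrt{H\log(1+1/H)}\qquad\text{and}\qquad d(x,s)\geq c\,\Sigma\sqrt{\log(1+1/\Sigma)}.
\]
\end{prop}
\begin{proof}
Let $\sigma$ be the semicircular law and $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ its orthonormal polynomials. For large $m$ put $\varepsilon=m^{-3}$ and
\[
f=\sum_kf_kU_k=\varepsilon\sum_{l=1}^m(-1)^lU_{2l+1}.
\]
Then $|f|\leq\frac12$ on $[-2,2]$. Let $x$ have law $\mu=(1+f)\sigma$. In the variable $\theta\in[0,\pi]$,
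\[
\mu-\sigma=\frac1\pi\sum_kf_k\big(\cos k\theta-\cos(k+2)\theta\big)\,d\theta.
\]
Integrating over $[0,\pi/2]$ gives
\[
d(x,s)\geq\Kol(x,s)\geq\frac\varepsilon\pi\sum_{l=1}^m\Big(\frac1{2l+1}+\frac1{2l+3}\Big)\geq c\,\varepsilon\log m.
\]

In one variable $\chi^*=\chi$ \cite{Voi98}. Since $\mu$ is supported in $[-2,2]$, $H$ is the logarithmic energy of $\mu-\sigma$. The expansion $\log|2\cos\theta-2\cos\phi|=-\sum_{k\geq1}\frac2k\cos k\theta\cos k\phi$ gives
\[
H=\sum_{k\geq1}\frac{(f_k-f_{k-2})^2}{2k}\leq C\varepsilon^2\log m.
\]

To bound $\Sigma$, let $P=\sum_kP_kU_k$ be a polynomial. We have $\partial U_k=\sum_{i+j=k-1}U_i\otimes U_j$, so $\|\partial P\|_{L^2(\sigma\otimes\sigma)}^2=\sum_kk|P_k|^2$. Using $yU_k=U_{k+1}+U_{k-1}$ and $f_0=f_1=0$, we find
\[
\int yP(y)\,d\mu(y)-\iint\partial P\,d\mu\,d\mu=\sum_{k\geq1}P_k(f_{k+1}-f_{k-1})-\iint\partial P\cdot(f\otimes f)\,d\sigma\,d\sigma.
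\]
The modulus of the right side is at most $(C\varepsilon\sqrt{\log m}+m\varepsilon^2)\|\partial P\|_{L^2(\sigma\otimes\sigma)}$, and $\|\partial P\|_{L^2(\sigma\otimes\sigma)}\leq2\|\partial P\|_{L^2(\mu\otimes\mu)}$. By the Riesz representation theorem, $\Sigma\leq C\varepsilon\sqrt{\log m}$.

Both lower bounds follow, since $\log(1/\varepsilon)=3\log m$ and the right sides are increasing functions of $H$ and $\Sigma$.
\end{proof}

Adjoining $n-1$ free semicircular variables to $x$ leaves $H$ unchanged and cannot decrease $d$. So the entropy bound in Theorem \ref{main} has the optimal order for every $n$.

\begin{thebibliography}{JNVWY20}

\bibitem[BM23]{BM23} M. Banna and T. Mai, \emph{Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT and operator-valued matrices}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[BCG03]{BCG03} P. Biane, M. Capitaine and A. Guionnet, \emph{Large deviation bounds for matrix Brownian motion}, Invent. Math. 152 (2003).

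\bibitem[BS98]{BS98} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998).

\bibitem[BS01]{BS01} P. Biane and R. Speicher, \emph{Free diffusions, free entropy and free Fisher information}, Ann. Inst. H. Poincar\'e Probab. Statist. 37 (2001).

\bibitem[BV01]{BV01} P. Biane and D. Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. 11 (2001).

\bibitem[C\'eb21]{Ceb21} G. C\'ebron, \emph{A quantitative fourth moment theorem in free probability theory}, Adv. Math. 380 (2021).

\bibitem[CFM20]{CFM20} G. C\'ebron, M. Fathi and T. Mai, \emph{A note on existence of free Stein kernels}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[Dab10]{Dab10} Y. Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. 258 (2010).

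\bibitem[Dab14]{Dab14} Y. Dabrowski, \emph{A free stochastic partial differential equation}, Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014).

\bibitem[FN17]{FN17} M. Fathi and B. Nelson, \emph{Free Stein kernels and an improvement of the free logarithmic Sobolev inequality}, Adv. Math. 317 (2017); arXiv:1605.05828.

\bibitem[GS14]{GS14} A. Guionnet and D. Shlyakhtenko, \emph{Free monotone transport}, Invent. Math. 197 (2014).

\bibitem[Haa97]{Haa97} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Fields Inst. Commun. 12 (1997).

\bibitem[Jek26]{Jek26} D. Jekel, \emph{On counterexamples to the unification of free entropy}, arXiv:2610.27243.

\bibitem[JNVWY20]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[LNP15]{LNP15} M. Ledoux, I. Nourdin and G. Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. 25 (2015).

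\bibitem[LP09]{LP09} M. Ledoux and I. Popescu, \emph{Mass transportation proofs of free functional inequalities, and free Poincar\'e inequalities}, J. Funct. Anal. 257 (2009).

\bibitem[NS96]{NS96} A. Nica and R. Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. 118 (1996).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A finite-entropy separation of microstates and nonmicrostates free entropy}, preprint (2026), github.com/openai/math.

\bibitem[Pop13]{Pop13} I. Popescu, \emph{Local functional inequalities in one-dimensional free probability}, J. Funct. Anal. 264 (2013).

\bibitem[Shl99]{Shl99} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999).

\bibitem[ST22]{ST22} D. Shlyakhtenko and T. Tao, with an appendix by D. Jekel, \emph{Fractional free convolution powers}, Indiana Univ. Math. J. 71 (2022).

\bibitem[Voi98]{Voi98} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V. Noncommutative Hilbert transforms}, Invent. Math. 132 (1998).

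\end{thebibliography}

\end{document}
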